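# Finite groups with a subgroup of Lie type containing a Sylow $p$-subgroup

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $G$ be a finite group with a subgroup $H$ of index prime to $p$ such that $F^*(H)$ is simple of Lie type in characteristic $p$ and of rank at least two. We show that $G/O_{p'}(G)$ is almost simple and determine exactly which socles occur. No assumption is made on the $p$-local subgroups of $G$. As a consequence we remove both the solubility hypothesis and the exclusion of $\mathrm{PSL}_3(p^e)$ from a theorem of Parker and Stroth. We also settle the case $F^*(H)\cong\mathrm{PSL}_3(p)$ left open by Parker, Pientka, Seidel and Stroth. The proofs use the classification of finite simple groups.

## 1. Introduction

All groups other than algebraic groups are finite. We write $L_n=L_n^+=\mathrm{PSL}_n$ and $U_n=L_n^-=\mathrm{PSU}_n$, and $\mathbb B$ for the Baby Monster. Let $\mathcal L_p$ be the class of simple groups of Lie type in characteristic $p$ and of $BN$-rank at least two. We include $Sp_4(2)'\cong A_6$, $G_2(2)'\cong U_3(3)$ and ${}^2F_4(2)'$ in $\mathcal L_2$. We study the following situation.

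> **Hypothesis $(*)$.** $H$ is a subgroup of $G$ of index prime to $p$, and $K=F^*(H)$ belongs to $\mathcal L_p$.

Throughout, $S$ is a Sylow $p$-subgroup of $H$, and hence of $G$.

A group $X$ has *characteristic $p$* if $C_X(O_p(X))\le O_p(X)$. The group $G$ has *local characteristic $p$* if $N_G(U)$ has characteristic $p$ for all $1\ne U\le S$. It has *parabolic characteristic $p$* if this holds for all $1\neq U\trianglelefteq S$. A $p$-subgroup $Q$ is *large* if $Q=F^*(N_G(Q))$ and $N_G(U)\le N_G(Q)$ for all $1\ne U\le Z(Q)$. A group with a large $p$-subgroup has parabolic characteristic $p$ [PS, Lemma 2.1].

### Previous results

Parker and Stroth [PS, Theorem 1.1] assume $(*)$ together with the following conditions:

1. $H=N_G(K)$;
2. $H$ contains a large $p$-subgroup $Q$ of $G$;
3. $C_H(z)$ is soluble for some $p$-central element $z$;
4. $K\not\cong L_3(p^e)$ if $p$ is odd.

They conclude that $N_G(Q)=N_H(Q)$, or $p\le3$ and $F^*(G)$ is one of twelve groups. They point out that $K=L_3(p^e)$ with $p^e\le 13$ presents serious problems, because of configurations in the O'Nan group and the Monster.

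The strongest later results that I know of are in the memoir of Parker, Pientka, Seidel and Stroth [PPSS]. They assume $(*)$, that $H=N_G(K)$, and that the simple sections of the $2$-local and $p$-local subgroups are known simple groups. For $G$ of local characteristic $p$ they prove that $G=H$ if $K$ has rank at least three. In rank two they find all examples with $G\ne H$, provided that $K\not\cong L_3(p)$. They also treat groups of parabolic characteristic $p$, where more examples appear.

The group $L_3(p)$ is likewise the exception in [PS2], where it is remarked that the classification rules out the special case in which $H$ is strongly $p$-embedded.

Related work describes the maximal subgroups of odd index in almost simple groups [Ka, LSa], the overgroups of Sylow subgroups in sporadic groups [A], and the fusion systems on Sylow subgroups of rank two groups of Lie type [RV, vB].

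### New results

The main theorem needs none of conditions 1–4, and neither local nor parabolic characteristic $p$.

**Theorem A.** *Assume $(*)$. Then $G/O_{p'}(G)$ is almost simple, and its socle $T$ contains the image of $K$, which we identify with $K$. Either $T=K$, or $(p,K,T)$ is in Table 1. Conversely, every triple in Table 1 occurs with $G=T$.*

**Table 1.** Here $q$ is a prime power. If $p=2$, then $q\equiv\pm3\pmod 8$. If $p=3$, then $q\equiv\pm2,\pm4\pmod 9$, and $\epsilon=\pm1$ is defined by $q\equiv\epsilon\pmod 3$. For even $q$, read $\Omega_7(q)$ as $Sp_6(q)$.

| $p$ | $K$ | $T$ |
|---|---|---|
| 2 | $L_3(2)$ | $A_7$; $L_2(7^f)$ ($f>1$, $4\nmid f$) |
| 2 | $Sp_4(2)'$ | $A_7$; $M_{11}$; $L_2(9^f)$ ($f>1$, $4\nmid f$); $U_3(5^f)$ ($f$ odd) |
| 2 | $G_2(2)'$ | $U_3(3^f)$ ($f>1$ odd); $G_2(q)$; ${}^3D_4(q)$ |
| 2 | $L_3(4)$ | $M_{23}$; $McL$; $Ly$ |
| 2 | $L_4(2)$ | $A_9$; $A_{10}$; $A_{11}$ |
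| 2 | $U_4(2)$ | $PSp_4(3^f)$ ($f>1$ odd); $L_4(3^f)$ ($f$ odd) |
| 2 | $Sp_6(2)$ | $\Omega_7(q)$ |
| 2 | $\Omega_8^+(2)$ | $P\Omega_8^+(q)$ |
| 3 | $L_3(3)$ | ${}^2F_4(q)'$ ($q$ an odd power of $2$); $Ru$ |
| 3 | $PSp_4(3)$ | $L_4^\epsilon(q)$ ($q>2$); $L_6^{-\epsilon}(q)$; $L_7^{-\epsilon}(q)$; $\Omega_7(q)$; $\Omega_8^-(q)$ |
| 3 | $U_4(3)$ | $L_6^\epsilon(q)$; $McL$; $Co_2$ |
| 3 | $L_4(3)$ | $F_4(q)$ ($q$ even); $E_6^{-\epsilon}(q)$ ($q$ even) |
| 3 | $\Omega_7(3)$ | $E_6^\epsilon(q)$ ($q$ even); $Fi_{22}$ |
| 3 | $P\Omega_8^+(3)$ | $Fi_{23}$; $\mathbb B$ |
| 5 | $G_2(5)$ | $Ly$ |
| 7 | $L_3(7)$ | $O'N$ |

In parabolic characteristic $p$, exactly twenty triples survive.

**Theorem B.** *Assume $(*)$ and that $G$ has parabolic characteristic $p$. Let $T$ be as in Theorem A.*

1. *$O_{p'}(G)=1$, unless $p$ is odd and $K\cong PSp_4(p)$.*
2. *Either $T=K$, or $(p,K,T)$ is in Table 2.*
3. *Every triple in Table 2 occurs with $G=T$, and $T$ has a large $p$-subgroup.*

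**Table 2.**

| $p$ | $K$ | $T$ | large subgroup of $T$ |
|---|---|---|---|
| 2 | $Sp_4(2)'$ | $M_{11}$ | $Q_8$ |
| 2 | $G_2(2)'$ | $G_2(3)$ | $2^{1+4}$ |
| 2 | $L_3(4)$ | $M_{23}$ | $2^4$ |
| 2 | $L_4(2)$ | $A_9$; $A_{10}$ | $2^{1+4}$; $2\wr 2^2$ |
| 2 | $U_4(2)$ | $L_4(3)$ | $2^{1+4}$ |
| 2 | $\Omega_8^+(2)$ | $P\Omega_8^+(3)$ | $2^{1+8}$ |
| 3 | $L_3(3)$ | ${}^2F_4(2)'$ | $3^{1+2}$ |
| 3 | $PSp_4(3)$ | $Sp_6(2)$; $\Omega_8^-(2)$ | $3^{1+2}$ |
| 3 | $U_4(3)$ | $U_6(2)$; $McL$; $Co_2$ | $3^{1+4}$ |
| 3 | $L_4(3)$ | $F_4(2)$ | $3^{1+4}$ |
| 3 | $\Omega_7(3)$ | ${}^2E_6(2)$; $Fi_{22}$ | $3^{1+6}$ |
| 3 | $P\Omega_8^+(3)$ | $Fi_{23}$; $\mathbb B$ | $3^{1+8}$ |
| 5 | $G_2(5)$ | $Ly$ | $5^{1+4}$ |
| 7 | $L_3(7)$ | $O'N$ | $7^{1+2}$ |

This settles the case left open in [PS] and [PPSS].

**Corollary C.** *Assume $(*)$ with $H=N_G(K)$, $p$ odd and $K\cong L_3(p^e)$. If $G$ has parabolic characteristic $p$ and $G\ne H$, then either $p^e=3$ and $G\cong{}^2F_4(2)'$ or ${}^2F_4(2)$, or $p^e=7$ and $G\cong O'N$ or $\mathrm{Aut}(O'N)$. All four groups occur.*

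We also obtain the theorem of [PS] without conditions 3 and 4. Exactly three further groups appear.

**Corollary D.** *Assume $(*)$, that $H=N_G(K)$, and that $H$ contains a large $p$-subgroup $Q$ of $G$. Then one of the following holds.*

1. *$N_G(Q)=N_H(Q)$.*
2. *$p=2$ and $F^*(G)\cong M_{11}$, $M_{23}$, $G_2(3)$ or $P\Omega_8^+(3)$.*
3. *$p=3$ and $F^*(G)\cong U_6(2)$, $F_4(2)$, ${}^2E_6(2)$, $McL$, $Co_2$, $Fi_{22}$, $Fi_{23}$ or $\mathbb B$.*
4. *$(p,G)$ is $(3,{}^2F_4(2))$, $(5,Ly)$ or $(7,\mathrm{Aut}(O'N))$.*

*Each group in (4) occurs with $N_G(Q)\ne N_H(Q)$.*

The individual embeddings in the tables come from known subgroups, and most entries of Table 2 already occur in [PS, PPSS]. What is new is that the lists are complete under these hypotheses.

The papers [PS] and [PPSS] belong to a programme to revise the classification of finite simple groups, and so do not apply the classification to $G$. We do apply it. Our statements are stronger, but our proofs cannot replace theirs within that programme.

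## 2. Preliminaries

Let $v_p$ be the $p$-adic valuation, and put $v(X)=v_p(|X|)$ for a group $X$. For $K\in\mathcal L_p$ put $a=v(\mathrm{Aut}\,K)$. Let $R$ be the least degree of a nontrivial projective representation of $K$ in characteristic different from $p$.

The Sylow $p$-subgroups of $K$ are nonabelian, and $a<2v(K)$. Under $(*)$ we have
$$v(K)\le v(G)\le a. \tag{2.1}$$

**Lemma 2.1.** *Assume $(*)$ and let $H\le M\le G$. Then $O_p(M)=1$ and $H\cap O_{p'}(M)=1$. Moreover, $M/O_{p'}(M)$ is almost simple, and its socle contains the image of $K$.*

*Proof.* The group $K$ is the unique minimal normal subgroup of $H$, and $O_p(M)\le S\le H$. This gives the first two claims, and we may now assume $O_{p'}(M)=1$.

A minimal normal subgroup $N$ of $M$ has order divisible by $p$. So $N\cap H\neq1$, and $K\le N$. Thus $N$ is unique, and $N\cong T^k$ with $T$ nonabelian simple. Some projection embeds $K$ in $T$. Hence $k\,v(K)\le v(N)\le a<2v(K)$, and $k=1$. ∎

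We use [GLS] and [Atlas] for orders, automorphisms, $p$-ranks and centralizers of the simple groups. We also need the following three groups of published results.

**(F1) The Landazuri–Seitz bounds** ([LaS]; [KL, Table 5.3.A]). Let $K$ be defined over a field of order $s=p^e$. The following bounds hold; some have been weakened for uniformity.

| $K$ | $N$ | $R\ge$ | exceptions, with their bounds |
|---|---|---|---|
| $L_m(s)$, $m\ge3$ | $m(m-1)/2$ | $s^{m-1}-1$ | $L_3(2)$: 2; $L_3(4)$: 4 |
| $U_m(s)$, $m\ge4$ | $m(m-1)/2$ | $(s^m-s)/(s+1)$ | $U_4(2)$: 4; $U_4(3)$: 6 |
| $PSp_{2m}(s)$, $s$ odd | $m^2$ | $(s^m-1)/2$ | |
| $Sp_{2m}(s)'$, $s$ even | $m^2$ | $s^{m-1}(s^{m-1}-1)(s-1)/2$ | $Sp_4(2)'$: 2; $Sp_6(2)$: 7 |
| $\Omega_{2m+1}(s)$, $m\geq3$, $s$ odd | $m^2$ | $s^{m-1}(s^{m-1}-1)$ | $\Omega_7(3)$: 27 |
| $P\Omega^\pm_{2m}(s)$, $m\ge4$ | $m(m-1)$ | $(s^{m-1}+1)(s^{m-2}-1)$ | $\Omega_8^+(2)$: 8 |
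| $G_2(s)'$ | 6 | $s(s^2-1)$ | $G_2(2)'$: 3; $G_2(3)$: 14; $G_2(4)$: 12 |
| ${}^3D_4(s)$, ${}^2F_4(s)'$ | 12 | $s^4(s-1)$ | |
| $F_4(s)$, $E_6^\pm(s)$, $E_7(s)$, $E_8(s)$ | 24, 36, 63, 120 | $s^6(s^2-1)$ | $F_4(2)$: 44 |

Here $a=Ne+v_p(e)+\delta$ with $\delta\in\{0,1\}$. We have $\delta=0$ unless $p=2$, or $p=3$ and $K$ has type $D_4$ or ${}^3D_4$.

**Lemma 2.2.** *Let $K\in\mathcal L_p$.*

1. *If $p$ is odd and $R\le(p-1)(a+1)$, then $K$ is $L_3(3)$, $U_4(3)$, $G_2(3)$, $PSp_6(3)$, or $PSp_4(p)$ with $p\le7$.*
2. *If $p=2$, then $a\le13$ or $a<\frac34(R+1)$.*
3. *If $p=2$ and $R\le8$, then $K$ is in the following table.*

| $K$ | $L_3(2)$ | $A_6$ | $U_3(3)$ | $U_4(2)$ | $L_3(4)$ | $L_4(2)$ | $Sp_6(2)$ | $\Omega_8^+(2)$ |
|---|---|---|---|---|---|---|---|---|
| $R\geq$ | 2 | 2 | 3 | 4 | 4 | 7 | 7 | 8 |
| $v(K)$ | 3 | 3 | 5 | 6 | 6 | 6 | 9 | 12 |
| $a$ | 4 | 5 | 6 | 7 | 8 | 7 | 9 | 13 |

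*Proof.* Substitute in (F1). In each row the bound for $R$ grows exponentially in $m$ and $e$, and at least quadratically in $p$, so only the smallest parameters need inspection.

In (1), the nearest excluded groups are as follows.

| $K$ | $L_3(5)$ | $L_4(3)$ | $U_5(3)$ | $PSp_4(9)$ | $PSp_4(11)$ | $PSp_6(5)$ | $PSp_8(3)$ | $\Omega_7(3)$ |
|---|---|---|---|---|---|---|---|---|
| $R\ge$ | 24 | 26 | 60 | 40 | 60 | 62 | 40 | 27 |
| $(p-1)(a+1)$ | 16 | 14 | 22 | 18 | 50 | 40 | 34 | 20 |

In (2), the nearest cases with $a\ge14$ are $U_6(2)$, $Sp_8(2)$, $L_6(2)$, $U_7(2)$ and $F_4(2)$. They have $a=16,16,16,22,25$ and $R\ge21,28,31,42,44$, respectively. Part (3) is read off directly. ∎

**(F2) Representations of small degree** ([HM], [JLPW], [BHR, Chapter 4]). We work over an algebraically closed field of odd characteristic $r$.

* (a) The covering group of $U_4(2)\cong PSp_4(3)$ is $Sp_4(3)$. For $r\ge5$ it has five nontrivial irreducible modules of dimension at most $6$: a dual pair of dimension $4$, a dual pair of dimension $5$, and an orthogonal module of dimension $6$. The outer automorphism interchanges the two of dimension $4$. For $r=3$, its only nontrivial irreducible module of dimension at most $4$ is the natural one.
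* (b) A nontrivial irreducible projective representation of $U_3(3)$ of degree at most $4$ has $r=3$. It comes from the natural $3$-dimensional module or its dual, and these are not isomorphic.
* (c) A nontrivial projective representation of $L_3(4)$ of degree at most $4$ has $r=3$. Up to automorphisms it comes from the embedding $4_2{\cdot}L_3(4)<SU_4(3)$, in which the centre acts by scalars of order $4$. In particular it is not self-dual.
* (d) $\Omega_8^+(2)$ has no nontrivial linear representation of degree at most $8$.

**(F3) Subgroups of exceptional groups** (Liebeck and Seitz [LSe]; see the summary table in [Li, Chapter 1]). Suppose that $K\in\mathcal L_p$ embeds in an adjoint exceptional algebraic group $X$ of characteristic $r\ne p$.

* (a) If $p=2$, then $K$ is ${}^3D_4(2)$, ${}^2F_4(2)'$, or one of the groups in Lemma 2.2(3). In particular $a\le13$.
* (b) If $p=3$, then $K$ is $L_3(3)$, $PSp_4(3)$, $L_4(3)$, $U_4(3)$, $G_2(3)$ or $\Omega_7(3)$. If $K$ is one of the last four and $X$ has type $F_4$ or $E_6$, then $r=2$.
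* (c) If $p\ge5$, then $K$ is $L_3(5)$, $PSp_4(5)$ or $L_4(5)$, and $X$ has type $E_8$.

The theorem in [LSe] excludes groups that are also of Lie type in characteristic $r$. Any such member of $\mathcal L_p$ is already in the lists above.

## 3. Proof of Theorem A: the list is complete

We use induction on $|G|$. By Lemma 2.1 we may assume that $G$ is almost simple, with socle $T\ge K$. The pair $(T,H\cap T)$ satisfies $(*)$, so we may assume that $G=T\neq K$.

We go through the simple groups $T$. The groups $Sp_4(2)'$, $G_2(2)'$ and ${}^2G_2(3)'$ are treated as $A_6$, $U_3(3)$ and $L_2(8)$. The Tits group is treated with the sporadic groups.

### 3.1. Groups of Lie type in characteristic $p$

By Tits' lemma [Se, (1.6)], a maximal subgroup $M$ of $T$ containing $S$ is parabolic, so $O_p(M)\neq1$. Taking $M\ge H$ contradicts Lemma 2.1.

### 3.2. Alternating groups

Let $T=A_n$.

Suppose that $p$ is odd. Then $H$ contains a $p$-cycle $x$. The group $X=\langle x^H\rangle$ contains $K$, so it is almost simple. Being generated by $p$-cycles, $X$ is the direct product of the groups it induces on its nontrivial orbits. Hence it has just one such orbit $\Delta$.

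A $p$-cycle acts trivially on the set of blocks of any nontrivial block system, so $X$ is primitive on $\Delta$. Since $K$ has nonabelian Sylow $p$-subgroups, $|\Delta|\ge p^2\ge p+3$. Jordan's theorem [DM, Theorem 3.3E] gives $X=\mathrm{Alt}(\Delta)$. This is impossible, as $A_m\notin\mathcal L_p$ for $m\ge9$.

So $p=2$. We have $R\le n-1$ and $v(T)=n-1-\sigma(n)$, where $\sigma(n)$ is the sum of the binary digits of $n$. If $n\ge16$, then $a\ge v(T)\ge\max(14,3n/4)$, contrary to Lemma 2.2(2). Hence $n\le15$.

The members of $\mathcal L_2$ with a faithful permutation representation of degree at most $15$ are $L_3(2)$, $A_6$ and $A_8\cong L_4(2)$ [DM, Appendix B]. For the first two, $a\le5$ forces $T=A_7$. For the third, $a=7$ forces $9\le n\le11$.

### 3.3. Classical groups in characteristic $r\ne p$, with $p$ odd

In 3.3 and 3.4, $T$ is $L_n^\eta(q)$, or $PSp_n(q)$ with $n\ge4$, or an orthogonal group of dimension $n\ge7$ over $\mathbb F_q$. Here $q$ is a power of $r$, and is odd for orthogonal groups of odd dimension. The natural module gives $R\le n$.

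There are two possibilities ([We]; see also [GLS, §4.10]).

* **Case $(\alpha)$:** $T=L_n^\eta(q)$ and $b=v_p(q-\eta)\ge1$. Then
$$v(T)=b(n-1)+v_p(n!)-v_p(\gcd(n,q-\eta))\ge n-1 .$$
* **Case $(\beta)$:** otherwise, $S$ is isomorphic to a Sylow $p$-subgroup of $C_{p^b}\wr \mathrm{Sym}(w)$ for some $b\ge1$. So $v(T)=bw+v_p(w!)$.

In case $(\beta)$ the value of $w$ is as follows. For $L_n^\eta(q)$ it is $\lfloor n/k\rfloor$, where $k$ is the order of $\eta q$ modulo $p$. For the other groups let $m=\lfloor n/2\rfloor$, and let $k$ be the order of $q^2$ modulo $p$. Then $w=\lfloor m/k\rfloor$, except that $w$ may be $\lfloor (m-1)/k\rfloor$ for an orthogonal group of even dimension. Thus $w\ge\lfloor (n-1)/(p-1)\rfloor$.

In both cases $a\ge v(T)\ge\lfloor(n-1)/(p-1)\rfloor$, and so $R\le n\le(p-1)(a+1)$. Therefore $K$ is one of the seven groups in Lemma 2.2(1). For each of them $a=v(K)$, so $S\le K$.

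In case $(\alpha)$ we have $R\le n\le v(K)+1$. This leaves $K=PSp_4(3)$ with $n\in\{4,5\}$, and $K=U_4(3)$ with $n\in\{6,7\}$. The equation $v(T)=v(K)$ gives $b=1$, with $n=4$ and $n=6$ respectively. These are the entries $L_4^\epsilon(q)$ and $L_6^\epsilon(q)$ of Table 1. We omit $L_4^-(2)$ because it is isomorphic to $K$.

In case $(\beta)$ we have $w\ge p$, since $S$ is nonabelian. So $v(T)\ge p+1$, which excludes $L_3(3)$, $PSp_4(5)$ and $PSp_4(7)$. Hence $p=3$.

* If $K=G_2(3)$, then $n\ge14$. So $w\ge6$ and $v(T)\ge8>a$, a contradiction.
* If $K=U_4(3)$, then $v(T)=6$ and $(b,w)=(1,5)$.
* If $K=PSp_6(3)$, then $v(T)=9$ and $(b,w)=(1,7)$ or $(2,4)$.

In the last two cases $w$ is not a power of $3$, so $S$ is a nontrivial direct product. This contradicts $|Z(S)|=3$.

Hence $K=PSp_4(3)$ and $(b,w)=(1,3)$. Here $b=v_3(q^2-1)$. The groups with $w=3$ are
$$L_6^{-\epsilon}(q),\quad L_7^{-\epsilon}(q),\quad PSp_6(q),\quad \Omega_7(q),\quad \Omega_8^-(q).$$

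It remains to exclude $PSp_6(q)$ with $q$ odd. In that case $r\ge5$, and $Sp_4(3)$ acts nontrivially on a $6$-dimensional symplectic space. By (F2)(a) there is exactly one nontrivial composition factor, which must then be self-dual. So the module is the absolutely irreducible orthogonal one, a contradiction.

### 3.4. Classical groups in odd characteristic, with $p=2$

Put $c=v_2(q^2-1)\ge3$, so that $v_2(q^{2j}-1)=c+v_2(j)$. Note that $c=3$ exactly when $q\equiv\pm3\pmod8$.

Let $k=\lfloor(n-1)/2\rfloor$. By the order formulae, $\prod_{j=1}^k(q^{2j}-1)$ divides $2|T|$. Hence $v(T)\ge3k+v_2(k!)-1$. If $n\ge9$, then $a\ge3k+2\ge\max(14,n)$, contrary to Lemma 2.2(2).

So $n\le8$, and $K$ is listed in Lemma 2.2(3). Put $d=v_2(q-\eta)$ when $T=L_n^\eta(q)$. The order formulae give the following values.

| $T$ | $v(T)$ | $T$ | $v(T)$ |
|---|---|---|---|
| $L_2(q)$ | $c-1$ | $PSp_6(q)$, $\Omega_7(q)$ | $3c$ |
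| $L_3^\eta(q)$ | $c+d$ | $L_7^\eta(q)$ | $\ge13$ |
| $PSp_4(q)$ | $2c$ | $P\Omega_8^-(q)$ | $3c+1$ |
| $L_4^\eta(q)$ | $7$ if $c=3$, otherwise $\ge9$ | $P\Omega_8^+(q)$ | $4c$ |
| $L_5^\eta(q)$, $L_6^\eta(q)$ | $\ge9$ | $L_8^\eta(q)$, $PSp_8(q)$ | $\ge14$ |

**The case $5\le n\le8$.** Here $a\ge9$, so $K$ is $Sp_6(2)$ or $\Omega_8^+(2)$.

If $K=Sp_6(2)$, then $n\ge7$ and $v(T)=9$. So $T=\Omega_7(q)$ with $c=3$.

If $K=\Omega_8^+(2)$, then $n=8$ and $v(T)\in\{12,13\}$. As $P\Omega_8^-(q)=\Omega_8^-(q)\le GL_8(q)$, the minus type is excluded by (F2)(d). So $T=P\Omega_8^+(q)$ with $c=3$.

**The case $n=2$.** By Dickson's list of subgroups, $K=L_2(q_0)$ with $q_0\in\{7,9\}$ and $q=q_0^f$, and $H\le PGL_2(q_0)$. Hence $3+v_2(f)=v(T)\le4$, that is, $4\nmid f$.

**The case $n=3$.** The group $S$ is semidihedral if $d=1$, and is $C_{2^d}\wr C_2$ if $d\ge2$. In particular it has $2$-rank $2$ and is not dihedral.

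Now $K$ is $L_3(2)$, $A_6$ or $U_3(3)$. The groups $L_3(2)$, $PGL_2(7)$, $A_6$ and $PGL_2(9)$ have dihedral Sylow $2$-subgroups. The groups $\mathrm{Sym}(6)$, $\mathrm{Aut}(A_6)$ and $G_2(2)$ have $2$-rank $3$. Hence $KS$ is $M_{10}$ or $U_3(3)$.

In $M_{10}$ an element of order $5$ is conjugate to its square. This is impossible in $PGL_3(\overline{\mathbb F}_r)$ for $r\ne5$. Indeed, conjugate elements of a maximal torus are conjugate under the Weyl group $\mathrm{Sym}(3)$, which has no element of order $4$. So $q=5^f$. The equation $c+d=4$ now forces $f$ to be odd and $\eta=-1$.

If $KS=U_3(3)$, then $q=3^f$ by (F2)(b). Also $S\cong C_4\wr C_2$, so $d=2$ and $c=3$. Again $f$ is odd and $\eta=-1$.

**The case $n=4$.** Here $a\ge6$, so $K$ is $U_3(3)$, $U_4(2)$ or $L_3(4)$.

If $T=PSp_4(q)$, the natural module is self-dual. By (F2), $K=U_4(2)$ and $q=3^f$. Since $2c\le7$, $f$ is odd.

Now let $T=L_4^\eta(q)$. As $a\le8$, we have $c=3$ and $v(T)=7$. So $K$ is $U_4(2)$ or $L_3(4)$, and $|KS:K|=2$. The projective representation of $K$ is therefore invariant under an outer automorphism. By (F2)(a) and (c), $q=3^f$, and $f$ is odd because $c=3$.

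If $\eta=+1$, then $\mathbb F_q$ has no element of multiplicative order $4$. So $K=U_4(2)$ by (F2)(c), as in Table 1.

Suppose that $\eta=-1$. Let $X=PGL_4(\overline{\mathbb F}_3)$, and let $F$ be a Steinberg endomorphism with fixed point group $X_F=PGU_4(3)$. Then $X_{F^f}=PGU_4(q)$ has derived subgroup $T$. Put $T_0=(X_F)'=U_4(3)$.

By (F2) and the inclusion $Sp_4(3)<SU_4(3)$, there is $g\in X$ with $K^g\le T_0$. Since $K$ is perfect and irreducible, $C_X(K)=1$. The map $F^f$ fixes both $K$ and $K^g$ elementwise, so $F^f(g)g^{-1}\in C_X(K)=1$. Thus $g$ normalizes $T$, and we may assume that $K\le T_0$.

The same argument, applied to $F$, shows that $N_X(K)\le X_F$. The index of $T_0$ in $T\cap X_F$ is a power of $2$, and $v(T_0)=7=v(T)$. Hence $T\cap X_F=T_0$, and $KS\le T_0$. But then $KS$ has index $63$ or $81$ in $U_4(3)$, whose proper subgroups have index at least $112$. This is a contradiction.

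### 3.5. Exceptional groups in characteristic $r\neq p$

The group $T$ embeds in an adjoint exceptional algebraic group; for ${}^2B_2$ and ${}^3D_4$ we use $F_4$. So (F3) applies.

**The case $p\ge5$.** Then $p=5$, $T=E_8(q)$ and $v(T)=v(K)\in\{3,4,6\}$. Put $b=v_5(q^4-1)$. Then $v(E_8(q))$ is $4b+1$ or $8b+2$, a contradiction.

**The case $p=2$.** Then $v(T)\le13$. Groups of type $F_4$, $E_6^\pm$, $E_7$ and $E_8$ have $v(T)\ge15$, and ${}^2G_2(q)$ has abelian Sylow $2$-subgroups. So $T$ is $G_2(q)$ or ${}^3D_4(q)$.

These groups have $2$-rank $3$ and $v(T)=2v_2(q^2-1)\ge6$. The only group in (F3)(a) with $a\ge6$ and $2$-rank at most $3$ is $U_3(3)$. Thus $K=U_3(3)$, $v(T)=6$ and $q\equiv\pm3\pmod8$.

**The case $p=3$.** Then $v(T)=v(K)\in\{3,4,6,9\}$. Suzuki groups have order prime to $3$. Put $b=v_3(q^2-1)$ and let $q\equiv\epsilon\pmod3$. The other groups have the following values.

| $T$ | $G_2$, ${}^2F_4$ | ${}^3D_4$ | $F_4$, $E_6^{-\epsilon}$ | $E_6^\epsilon$ | $E_7$, $E_8$ |
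|---|---|---|---|---|---|
| $v(T)$ | $2b+1$ | $2b+2$ | $4b+2$ | $6b+3$ | $\ge11$ |

This excludes $E_7$ and $E_8$.

The groups $G_2(q)$, ${}^2F_4(q)$ and ${}^3D_4(q)$ have $3$-rank $2$. For them $K=L_3(3)$ and $v(T)=3$. This excludes ${}^3D_4(q)$, and $R\ge8$ excludes $G_2(q)\le GL_7(q)$. We are left with ${}^2F_4(q)$ and $b=1$.

If $T=E_6^\epsilon(q)$, then $b=1$ and $K=\Omega_7(3)$. By (F3)(b), $q$ is even.

Finally let $T$ be $F_4(q)$ or $E_6^{-\epsilon}(q)$. Then $b=1$ and $K$ is $L_4(3)$, $U_4(3)$ or $G_2(3)$. Again $q$ is even. Since $L_4(3)<F_4(2)\le T$ and $v(T)=6$, the group $S$ is isomorphic to a Sylow $3$-subgroup of $L_4(3)$. So $|Z(S)|=3$, which excludes $G_2(3)$.

A Sylow $3$-subgroup $P$ of $L_4^\pm(3)$ has a unique elementary abelian subgroup $J$ of order $3^4$. In $L_4(3)$, $J$ is the space of $2\times2$ matrices over $\mathbb F_3$, and a root element $x\in P\setminus J$ satisfies $[J,x,x]=1$. In $U_4(3)$, $J$ is the space of Hermitian $2\times2$ matrices over $\mathbb F_9$. There each $x\in P\setminus J$ acts as $M\mapsto uM\bar u^{t}$ with $u\ne1$ unipotent, and so $[J,x,x]\ne1$. The two Sylow subgroups are therefore not isomorphic, and $K=L_4(3)$.

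### 3.6. Sporadic groups and the Tits group

We use the lists of maximal subgroups in [Atlas, Wi, DLP]; compare [A]. By (2.1), $v(T)\ge3$.

Suppose that $v(T)=3$. If $p=2$, then $T=J_1$, which is impossible as $S$ is nonabelian. So $K=L_3(p)$ with $p=3,5,7,11$ or $13$. The order of $K$ is divisible by $13,31,19,19$ or $61$, respectively. By Lagrange's theorem, $(p,T)$ is one of
$$(3,{}^2F_4(2)'),\qquad(3,Ru),\qquad(5,Th),\qquad(7,O'N).$$
The maximal subgroups of $Th$ of order divisible by $31$ are $2^5{\cdot}L_5(2)$ and $31{:}15$. Neither has order divisible by $5^3$, so $T\neq Th$. The other three pairs are in Table 1.

Suppose that $v(T)\ge4$, and let $M$ be a maximal subgroup containing $H$. Then $M$ is insoluble, has index prime to $p$, and has $O_p(M)=1$. The maximal subgroups with these properties are as follows.

| $p$ | $T$ | $M$ | resulting $K$ |
|---|---|---|---|
| 2 | $M_{11}$ | $M_{10}$ | $A_6$ |
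| 2 | $M_{23}$ | $M_{22}$, $L_3(4){:}2$ | $L_3(4)$ |
| 2 | $McL$ | $U_4(3)$, $M_{22}$, $L_3(4){:}2$ | $L_3(4)$ |
| 2 | $Ly$ | $3{\cdot}McL{:}2$ | $L_3(4)$ |
| 3 | $McL$ | $U_4(3)$ | $U_4(3)$ |
| 3 | $Co_2$ | $U_6(2){:}2$, $McL$, $U_4(3).D_8$ | $U_4(3)$ |
| 3 | $Fi_{22}$ | $\Omega_7(3)$ | $\Omega_7(3)$ |
| 3 | $Fi_{23}$ | $P\Omega_8^+(3){:}\mathrm{Sym}(3)$ | $P\Omega_8^+(3)$ |
| 3 | $\mathbb B$ | $Fi_{23}$, $P\Omega_8^+(3){:}\mathrm{Sym}(4)$ | $P\Omega_8^+(3)$ |
| 5 | $Ly$ | $G_2(5)$ | $G_2(5)$ |
| 5 | $\mathbb B$ | $HN{:}2$ | none |

To obtain the last column, let $T_1$ be the socle of $M/O_{p'}(M)$. By induction, either $K\cong T_1$ or $(p,K,T_1)$ is in Table 1. In particular $T_1$ is not $M_{22}$ or $U_4(3)$ when $p=2$, and is not $HN$ when $p=5$.

Every resulting triple is in Table 1. This proves that the table is complete.

## 4. Proof of Theorem A: every entry occurs

For each entry we need an almost simple subgroup $H\le T$ with socle $K$ and $v(H)=v(T)$. For $T$ of Lie type, the values of $v(T)$ were given in Section 3.

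**Alternating groups.** Use $L_3(2)<A_7$, $A_6<A_7$, $A_8<A_9$ and $\mathrm{Sym}(8)<A_{10}<A_{11}$.

**Lie type, $p=2$.** In $L_2(q_0^f)$ use $L_2(q_0)$ if $f$ is odd, and $PGL_2(q_0)<L_2(q_0^2)$ if $f\equiv2\pmod4$.

For odd $f$ use the subfield subgroups $U_3(3)\le U_3(3^f)$ and $PSp_4(3)\le PSp_4(3^f)$, and the chains
$$M_{10}<U_3(5)\le U_3(5^f),\qquad U_4(2){:}2<L_4(3)\le L_4(3^f).$$
For odd $q$ we have $G_2(2)<G_2(q)<{}^3D_4(q)$ [BHR, Chapter 8]. Reducing the $E_7$ and $E_8$ root lattices modulo $r$ gives
$$Sp_6(2)=W(E_7)'<\Omega_7(q),\qquad \Omega_8^+(2)=W(E_8)'/\{\pm1\}<P\Omega_8^+(q).$$

**Lie type, $p=3$.** Here we take $H=K$. Reducing the $E_6$ lattice modulo $r\ne3$ embeds $PSp_4(3)=W(E_6)'$ in one of the groups $\Omega_6^\pm(q)$. Both of these embed in each of $SL_6(q)$, $SU_6(q)$, $SL_7(q)$, $SU_7(q)$, $\Omega_7(q)$ and $\Omega_8^-(q)$.

The complex reflection groups $G_{32}$ and $G_{34}$ have derived subgroups $Sp_4(3)$ and $6{\cdot}U_4(3)$. They act on Hermitian lattices of rank $4$ and $6$ over the Eisenstein integers. Reduction modulo $r\neq3$ gives $PSp_4(3)\le L_4^\epsilon(q)$ and $U_4(3)<L_6^\epsilon(q)$; see also [BHR, Chapter 8].

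For the exceptional groups use the Atlas inclusions
$$L_3(3)<{}^2F_4(2)',\qquad L_4(3)<F_4(2),\qquad \Omega_7(3)<Fi_{22}<{}^2E_6(2).$$
Combine them with subfield subgroups and with $F_4(q)<E_6^\pm(q)$ and ${}^2E_6(2)<E_6(4)$.

**Sporadic groups.** We have $L_3(3)<{}^2F_4(2)'<Ru$ and $L_3(7)<O'N$. The table in 3.6 displays a suitable $H$ in every other case except $(2,L_3(4),Ly)$.

For that case, note that $3{\cdot}McL{:}2$ has odd index in $Ly$. The group $McL{:}2$ has an almost simple subgroup $L_3(4){:}2^2$ of odd index. It meets $McL$ in $L_3(4){:}2_2$, the extension by a field automorphism [Atlas]. Let $Y$ be the preimage of $L_3(4){:}2^2$ in $3{\cdot}McL{:}2$.

A field automorphism inverts the centre of $SL_3(4)$, whereas the normal subgroup of order $3$ is central in $3{\cdot}McL$. So the preimage of $L_3(4)$ splits as $3\times K$, and $K\trianglelefteq Y$. For $S\in\mathrm{Syl}_2(Y)$, the group $H=KS\cong L_3(4){:}2^2$ has odd index in $Ly$.

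This completes the proof of Theorem A. ∎

## 5. Proof of Theorem B

Put $N=O_{p'}(G)$. For $1\ne U\trianglelefteq S$ we have
$$C_N(U)=N_N(U)\le O_{p'}(N_G(U))=1. \tag{5.1}$$

### Part (1)

Suppose that $p=2$, and choose an involution $z\in Z(S)\cap K$. By (5.1), $z$ inverts $N$. So $K=[K,z]$ centralizes $N$, and $N=C_N(z)=1$.

Now let $p$ be odd and $K\not\cong PSp_4(p)$. We find an element $1\ne z\in Z(S)\cap K$ and a nontrivial elementary abelian $p$-subgroup $A\le K$ such that every subgroup $B$ of index $p$ in $A$ contains a conjugate of $z$. Coprime action and (5.1) then give
$$N=\langle C_N(B): |A:B|=p\rangle=1 .$$

Since $p$ is odd, $S$ normalizes the highest long root subgroup in $Z(S\cap K)$. So we can choose $z\in Z(S)$ to be a long root element of $K$.

If $K$ is neither symplectic nor unitary, then $z$ is a transvection in a subgroup $SL_3(s)$ or $L_3(s)$ generated by long root subgroups. All transvections in this subgroup are conjugate. Take $A$ of order $p^2$, consisting of transvections with a common axis.

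Suppose that $K$ is symplectic or unitary, with natural module $V$. For some fixed scalar $\lambda$, the element $z$ is the image of one of the transvections
$$\tau_u:x\mapsto x+\lambda(x,u)u,\qquad u\neq0\text{ isotropic}.$$
These are all conjugate, because $Sp(V)$ and $SU(V)$ are transitive on nonzero isotropic vectors.

Let $W$ be a maximal totally isotropic subspace and put $A=\langle\tau_u:u\in W\rangle$. The map $g\mapsto g-1$ embeds $A$ in the additive group of $\mathrm{End}(V)$, and $A$ maps isomorphically into $K$. The map $u\mapsto\tau_u-1$ is homogeneous quadratic over $\mathbb F_p$.

So for $B$ of index $p$ in $A$, the composite $W\to A/B\cong\mathbb F_p$ is a quadratic form over $\mathbb F_p$. Since $K\not\cong PSp_4(p)$, we have $\dim_{\mathbb F_p}W\ge3$, and the form has a zero $u\ne0$. Then $\tau_u\in B$, as required.

*Remark.* The exception cannot be dropped. In $G=2^6{:}\Omega_6^-(2)$, with $p=3$ and $K=\Omega_6^-(2)\cong PSp_4(3)$, the group $Z(S)$ has order $3$ and acts without fixed points on $2^6$. So $N_G(U)=N_K(U)$ for all $1\ne U\trianglelefteq S$.

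### Part (2)

For $1\ne U\trianglelefteq S$, the Frattini argument and (5.1) give
$$N_{G/N}(UN/N)\cong N_G(U). \tag{5.2}$$
We may therefore assume that $N=1$.

Let $z\in Z(S)\cap T$ have order $p$. Then $C_T(z)$ is normal in $N_G(\langle z\rangle)$. So it has no components, and $O_{p'}(C_T(z))=1$. We apply this test to Table 1.

If $T=L_2(q)$, then $C_T(z)$ is dihedral of order at least $48$, and its Sylow $2$-subgroups have order at most $16$. So $O_{2'}(C_T(z))\ne1$, and $T$ is excluded.

Let $T$ be any other group of Lie type in Table 1, defined over $\mathbb F_q$ of characteristic $r$, and suppose that $q\ge4$. The prime $p$ is smaller than the Coxeter number, so $z$ is not regular. Hence $O^{r'}(C_T(z))$ is a nontrivial central product of groups of Lie type over extension fields of $\mathbb F_q$ [GLS, Theorem 4.2.2; see also §§4.5, 4.7 and 4.8]. As $q\ge4$, its factors are components. So $T$ is excluded.

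The remaining entries of Table 1 that are not in Table 2 are excluded as follows.

| $p$ | $T$ | obstruction in $C_T(z)$ |
|---|---|---|
| 2 | $A_7$, $A_{11}$ | a normal subgroup generated by a $3$-cycle |
| 2 | $McL$, $Ly$ | a component $2{\cdot}A_8$, respectively $2{\cdot}A_{11}$ |
| 2 | ${}^3D_4(3)$ | a component $SL_2(27)$ |
| 2 | $\Omega_7(3)$ | a component $\Omega_6^\pm(3)$, for a suitable $z$ |
| 3 | $L_6(2)$, $L_7(2)$ | a component $SL_3(4)$ |
| 3 | $E_6(2)$ | a component of type $L_6(2)$, $\Omega_8^-(2)$ or $L_3(4)$ |
| 3 | $Ru$ | a component $3{\cdot}A_6$ |

For $T=\Omega_7(3)$ we have $S\le K$, since $\mathrm{Out}(Sp_6(2))=1$. So any $2$-central involution of $T$ may be used. The negative of a reflection has $63$ conjugates in the odd-index subgroup $W(E_7)'$. It is therefore $2$-central, and we take it as $z$.

### Part (3)

The subgroups $H$ exist by Theorem A. For $T$ in Table 2, let $z$ be a $p$-central element of order $p$ and put $Q=O_p(C_T(z))$.

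The known centralizers [Atlas, GLS] show that $Q$ is the group in the last column of Table 2, and that $C_T(Q)\le Q$. Moreover $Z(Q)=\langle z\rangle$, except in $M_{23}$. There $N_T(Q)=2^4{:}A_7$ is transitive on the nonidentity elements of $Q$.

In every case, therefore, $Q=O_p(C_T(u))$ for all $1\ne u\in Z(Q)$. It follows that $N_T(U)\le N_T(Q)$ for all $1\ne U\le Z(Q)$. Finally, $C_T(z)$ lies in $N_T(Q)$ and contains a Sylow $p$-subgroup of $T$, so $O_p(N_T(Q))=Q$. Thus $Q$ is large. ∎

## 6. Proofs of the corollaries

We need the following facts [Atlas, RV] about the pairs $(K,T)=(L_3(3),{}^2F_4(2)')$ and $(L_3(7),O'N)$.

* $|\mathrm{Out}(T)|=2$, and $T$ has two classes of maximal subgroups $K{:}2$, which are interchanged by the outer automorphism. Hence $N_{\mathrm{Aut}(T)}(K)=K{:}2\le T$.
* The normalizer of $Z(S)$ in $T$ is $3^{1+2}{:}D_8$, respectively $7^{1+2}{:}(3\times D_8)$.
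* The normalizer of $Z(S)$ in $\mathrm{Aut}(T)$ is $3^{1+2}{:}SD_{16}$, respectively $7^{1+2}{:}(3\times D_{16})$.

In each case the complement acts faithfully and irreducibly on $S/Z(S)$. In particular $S$ is large in both $T$ and $\mathrm{Aut}(T)$.

### Proof of Corollary C

By Theorem B, $G$ is almost simple. Its socle is not $K$, because $G\ne N_G(K)$. Table 2 now gives the four groups, and they occur by the facts above. ∎

### Proof of Corollary D

The group $G$ has parabolic characteristic $p$, so Theorem B applies. Choose $S\ge Q$, and let $Z=\langle z\rangle\le Z(S)\cap K$ have order $p$. Then $Z\le Z(Q)$, so $Q\trianglelefteq N_G(Z)$. Also $Q\ne Z$, because $C_G(Q)\le Q$. This gives the following observation.

> $(\dagger)$ If $E=O_p(N_G(Z))$ is extraspecial and $N_G(Z)$ is irreducible on $E/Z$, then $Q=E$ and $N_G(Q)=N_G(Z)$.

**Suppose first that $p$ is odd and $K\cong PSp_4(p)$.** Then $S\le K$ and $Z=Z(S)$. Let $J$ be the unique abelian subgroup of order $p^3$ in $S$. The groups $N_K(Z)$ and $N_K(J)$ are the two maximal parabolic subgroups of $K$ containing $S$.

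By Theorem B, either $T=K$, or $p=3$ and $T$ is $Sp_6(2)$ or $\Omega_8^-(2)$. In these last two groups
$$N_T(Z)\cong GU_3(2).2\qquad\text{and}\qquad N_T(J)\cong\mathrm{Sym}(3)\wr\mathrm{Sym}(3).$$
Both have order $1296$, while the two parabolic subgroups of $K$ have order $648$.

Let $X$ be the preimage of $T$ in $G$. By (5.2), in all cases $|N_X(U):N_K(U)|\le2$ for $U\in\{Z,J\}$. Hence $O^{p'}(N_X(U))=O^{p'}(N_K(U))$ for both choices of $U$.

These two groups generate $K$ and are normalized by $N_G(S)$. So $N_G(S)\le H$, and the Frattini argument gives
$$N_G(Z)=O^{p'}(N_X(Z))\,N_G(S)\le H .$$
Now $(\dagger)$, with $E\cong p^{1+2}$, gives $N_G(Q)\le H$.

**In all other cases $G$ is almost simple.** If $T=K$, then $G=H$. So we need only consider the entries of Table 2 that are not covered above or by conclusions (2) and (3).

*The case $T=L_4(3)$.* Here $H\cap T\cong\mathrm{Aut}(K)$, so $H\le T$. As $\mathrm{Out}(T)$ is a $2$-group, $G=T$. We have $|C_G(z)|=1152=|C_H(z)|$. So $(\dagger)$, with $E\cong2^{1+4}$, gives $N_G(Q)\le H$.

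*The case $T=A_n$ with $n\in\{9,10\}$.* We may take $H$ to be the stabilizer in $G$ of $\Delta=\{1,\dots,8\}$, and $z=(12)(34)(56)(78)$. The orbits of $Q$ on $\Delta$ are unions of cycles of $z$, and they form a block system for $C_K(z)$. That group permutes the four cycles as $\mathrm{Sym}(4)$. So $Q$ is transitive on $\Delta$, or its orbits on $\Delta$ are the cycles of $z$.

In the second case $Q$ is elementary abelian and is centralized by $u=(12)(34)$. Then $u\in Z(Q)$, so $\mathrm{Alt}(\{5,\dots,n\})\le C_G(u)$ normalizes $Q$. This is impossible, since $\{5,6\}$ is an orbit of $Q$. Hence $\Delta$ is the unique $Q$-orbit of length $8$, and $N_G(Q)\le H$.

*The case $T={}^2F_4(2)'$ or $O'N$.* By $(\dagger)$, $Q=S$. We have $H=K{:}2\le T$, and $|N_H(S)|$ is $3^3\cdot8$, respectively $7^3\cdot24$. This equals $|N_T(S)|$. By the Frattini argument, $N_G(Q)\ne N_H(Q)$ exactly when $G=\mathrm{Aut}(T)$. This gives the groups ${}^2F_4(2)$ and $\mathrm{Aut}(O'N)$ in (4).

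*The case $T=Ly$.* Then $G=T$ and $H=G_2(5)$. The group $N_G(Z)\cong5^{1+4}{:}4\mathrm{Sym}(6)$ normalizes $Q$, and it is larger than $N_H(Z)\cong5^{1+4}{:}GL_2(5)$. So $N_G(Q)\ne N_H(Q)$. This gives the remaining group in (4). ∎
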